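\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\def\Sy{\mathbb{S}}
\def\KK{\mathbb{K}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathcal{P}}
\def\MM{\mathcal{M}}
\def\DD{\mathcal{D}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\ot{\otimes}
\def\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Every operation has a magmatic iterate]{Every operation in a free pre-Lie, associative or dendriform algebra has a magmatic iterate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multilinear operation is magmatic if it satisfies no identity besides its symmetries. We prove a Tits alternative in characteristic zero: every nontrivial suboperad of the pre-Lie, associative or dendriform operad contains a magmatic operation, hence a free symmetric suboperad. In particular there are magmatic Lie polynomials and magmatic Jordan polynomials. In the associative case these operations satisfy a Poincar\'e--Birkhoff--Witt theorem. We then determine, in every large arity $n$, the irreducible symmetry types which force an associative operation to satisfy an identity. There are exactly four: $(n)$, $(n-1,1)$ and their conjugates.
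\end{abstract}

\maketitle

\section*{Introduction}

Lie algebras and Jordan algebras arise from the same question: which identities does a given operation inherit from the product in terms of which it is written? It has been studied for many other operations, for instance the $n$-ary alternating and symmetric sums \cite{Kurosh,Dzh} and the trilinear operations \cite{BP,Bremner}. Bergeron and Loday \cite{BL} found a case where nothing is inherited. The symmetrized pre-Lie product is \emph{magmatic}, that is, it generates a free suboperad of $preLie$. They contrasted this with the associative case, and conjectured a splitting of $preLie$ modelled on $As=Com\circ Lie$.

In this paper we show that magmatic operations are found inside every suboperad, in the associative case as well.

\medskip
\emph{Let $t$ be a nonzero operation of arity $k\ge2$ in $preLie$, $As$ or $Dend$. Then the suboperad generated by $t$ contains a magmatic operation, whose arity depends only on $k$.}
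\medskip

This is Theorem \ref{main}. It applies to the Lie bracket and to the Jordan product. In the associative case the free suboperad $Mag(W)$ so obtained gives a splitting
$$As\cong\XX\circ Mag(W),$$
and every $Mag(W)$-algebra embeds in an associative algebra.

We then ask when no iteration is needed. For large $n$, a generic associative operation of irreducible symmetry type $\lambda\vdash n$ is magmatic unless $\lambda$ is one of
$$(n),\qquad (n-1,1),\qquad (2,1^{n-2}),\qquad (1^n),$$
and in these four cases there is always an identity (Theorem \ref{types}). For instance the linearization of $[x,y]^2x^8$ is magmatic. The largest magmatic submodule of $As(n)$ has dimension of order $(n-1)!$ (Theorem \ref{size}).

The closest earlier work is \cite{BL}, together with Chapoton's conjecture on a larger free suboperad of $preLie$ \cite{ChFine}, treated by Dotsenko in \cite{Dotsenko}. These papers concern specific operations. We do not use their results, and ours do not imply them. The theorems that $Lie$ and $preLie$ are free as \emph{nonsymmetric} operads \cite{ST,BLiv} are of a different nature, since they ignore the identities which permute the variables. Cohn's embedding of multioperator algebras in associative algebras (cf.\ \cite{Kurosh}) uses polynomials with constants, whereas no constants are allowed here.

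The main difficulty is that a space of noncommutative polynomials which is stable under linear substitutions always overlaps itself, so that the usual criterion on leading words does not apply. We replace it by a condition on the angles between overlapping copies of this space.

\section{Prerequisite on operads}

The field $\KK$ has characteristic zero. We refer to \cite{LV} for operads and to \cite{FH} for Schur functors. We identify an $\Sy_n$-module $W$ with the functor $W(V)=W\ot_{\Sy_n}V^{\ot n}$. Thus $As(n)$ is the functor $T^n(V)=V^{\ot n}$. We denote by $S_\lambda$ the irreducible Schur functors, and by $S^n$ and $\Lambda^n$ the symmetric and the antisymmetric tensors.

For $n\ge2$ let $Mag(W)$ be the free operad on $W$. An algebra over it, or \emph{$W$-algebra}, is a vector space $B$ with an arbitrary linear map $\omega:W(B)\to B$. A nonzero submodule $W\subset\PP(n)$ of an operad $\PP$ is \emph{magmatic} if $Mag(W)\to\PP$ is injective. An operation is magmatic (resp.\ of type $\lambda$) if the $\Sy_n$-module which it generates is magmatic (resp.\ isomorphic to $S_\lambda$). Being magmatic is not affected by an extension of $\KK$.

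A morphism $Mag(W)\to\PP$ is injective as soon as every finite dimensional $W$-algebra embeds in a $\PP$-algebra. Indeed, in arity $m$ it suffices to take the free $W$-algebra on $m$ generators, truncated above degree $m$.

The operad $Dend$ is generated by two operations subject to
\begin{gather*}
(x\prec y)\prec z=x\prec(y\prec z+y\succ z),\qquad (x\succ y)\prec z=x\succ(y\prec z),\\
(x\prec y+x\succ y)\succ z=x\succ(y\succ z).
\end{gather*}
It comes from a nonsymmetric operad having the planar binary trees as a basis \cite{Loday}. The tree with subtrees $\theta',\theta''$ stands for $\theta'\succ x\prec\theta''$, where an empty subtree is omitted. The product $x\prec y+x\succ y$ defines a map $As\to Dend$, which is injective since setting $\succ$ to zero gives a retraction. The product $x\prec y-y\succ x$ defines a map $preLie\to Dend$, which is injective by a theorem of Ronco \cite{Ronco}. So it is enough to study the suboperads of $Dend$.

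\section{Strongly free relations}

Let $T=T(V)$ be the tensor algebra, let $R\subset V^{\ot n}$ with $n\ge 2$, and let $I=TRT$. We write products of subspaces by juxtaposition, and $V^i$ for $V^{\ot i}$. Following Anick \cite{Anick} we call $R$ \emph{strongly free} if
$$RT\cap VI=RI.$$
A subfunctor $W\subset T^n$ is strongly free if $W(V)$ is so for every $V$. It is enough to check finite dimensional $V$, and the property is not affected by an extension of $\KK$.

Let $A$ be a graded complement of $I$. We have $I=RA+VI$, and this sum is direct if and only if $R$ is strongly free. By iteration the multiplication map
\begin{equation}\label{dec}
A\oplus(T\ot R\ot A)\longrightarrow T
\end{equation}
is onto, and it is bijective if and only if $R$ is strongly free. Hence for finite dimensional $V$ the Hilbert series satisfy, coefficientwise,
\begin{equation}\label{hilb}
h_T\le h_{T/I}\,(1+h_Th_R),
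\end{equation}
with equality if and only if $R$ is strongly free.

The next lemma is a form of the diamond lemma. Suppose that $V=\bigoplus_{e\ge0}V_e$. Then $T$ is graded by the finite sequences of nonnegative integers. We order these multidegrees first by length and then lexicographically. This is a well-ordering compatible with concatenation.

\begin{lemma}\label{pbw}
Let $R$ be multigraded and strongly free, and let $A$ be multigraded. Let $\delta:R\to T$ be a linear map which strictly lowers the multidegree, and let $J$ be the ideal generated by the elements $r'=r-\delta(r)$, $r\in R$. Then $T=A\oplus J$.
\end{lemma}

\begin{proof}
Let $R'$ be the space of the elements $r'$. Replacing $r$ by $r'$ changes the bijection (\ref{dec}) by lower terms, so $T=A\oplus TR'A$. We show that $ur'v\in TR'A$ for homogeneous $u,r,v$, by induction on the multidegree of $urv$. Write $v=a+\sum u_ir_ia_i$ as in (\ref{dec}), all the terms having the multidegree of $v$. Then
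$$ur'v=ur'a+\sum ur'u_i\,r_i'\,a_i+\sum ur'u_i\,\delta(r_i)\,a_i.$$
The last sum is in $TR'A$ by induction, and the other terms visibly are.
\end{proof}

\begin{cor}\label{split}
Let $W\subset As(n)$ be nonzero and strongly free. Let $\XX\subset As$ be a subfunctor such that $\KK\oplus\XX(V)$ is a complement of the ideal generated by $W(V)$. For every $W$-algebra $B$ the map
$$\KK\oplus\XX(B)\longrightarrow U(B):=T(B)/(w-\omega(w)\mid w\in W(B))$$
is bijective. In particular $B$ embeds in $U(B)$, the module $W$ is magmatic, and $As\cong\XX\circ Mag(W)$ as right $Mag(W)$-modules.
\end{cor}

\begin{proof}
Apply Lemma \ref{pbw} with $V=V_0=B$ and $\delta=\omega$. For the last assertion take the free $W$-algebra $B$ on a space $V$, for which $U(B)=T(V)$.
\end{proof}

\subsection{Overlaps}
Let now $\KK=\CC$, and let $V$ be a finite dimensional Hermitian space. Let $P$ be the orthogonal projector onto $R$. For $0<j<n$ put
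$$\eps_j(R)=\|(P\ot1^{\ot j})(1^{\ot j}\ot P)\|,$$
the operator norm being taken on $V^{n+j}$. It is the cosine of the angle between $RV^j$ and $V^jR$. It does not increase when $R$ is replaced by a subspace. The proof of the following criterion is modelled on Wenzl's recursion \cite{Wenzl} and on Nachtergaele's martingale method for spin chains \cite{Nach}.

\begin{lemma}\label{angle}
If $\sum_j\eps_j(R)\le1/8$, then $R$ is strongly free.
\end{lemma}

\begin{proof}
There are numbers $\eta_1,\dots,\eta_{n-1}\ge0$ such that
$$\eta_j=2\eps_j+2\sum_{h=1}^{n-1-j}\eta_h\eta_{j+h},\qquad \sum_j\eta_j\le\frac12.$$
Indeed, iterate the right-hand side starting from $0$. The iterates increase, and the bound on the sum is preserved because $2\sum\eps_j+(\sum\eta_j)^2\le1/2$.

Fix $m$ and work in $V^m$. Let $P_i$ be the projector $P$ acting on the letters $i,\dots,i+n-1$, with $P_i=0$ if $i+n-1>m$. Let $Q_i$ be the orthogonal projector onto $\bigcap_{l\ge i}\ker P_l$. Then $E_i=Q_{i+1}-Q_i$ is an orthogonal projector. The operators $P_i$ and $Q_{i+n}$ commute, since they act on different letters. We prove the following by descending induction on $i$, both statements being trivial when $P_i=0$:

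(a$_i$) $\|P_iE_{i+j}\|\le\eta_j$ for $0<j<n$;

(b$_i$) $\|Q_{i+1}v\|\ge\frac12\|v\|$ for $v\in\im P_i\cap\im Q_{i+n}$.

For such a $v$ we have $Q_{i+1}v=v-\sum_{h=1}^{n-1}E_{i+h}P_iv$, so (a$_i$) implies (b$_i$).

We prove (a$_i$) by descending induction on $j$. Put $l=i+j$ and let $y\in\im E_l$. We have
$$\im E_l=Q_{l+1}(\im P_l)=Q_{l+1}Q_{l+n}(\im P_l).$$
So $y=Q_{l+1}v$ with $v\in\im P_l\cap\im Q_{l+n}$, and $\|v\|\le2\|y\|$ by (b$_l$). Write
$$y=Q_{i+n}v-\sum_{h=1}^{n-1-j}E_{l+h}v.$$
Now $\|P_iQ_{i+n}v\|\le\|P_iv\|\le\eps_j\|v\|$, and by the two induction hypotheses
$$\|P_iE_{l+h}v\|\le\|P_iE_{l+h}\|\,\|E_{l+h}P_l\|\,\|v\|\le\eta_{j+h}\eta_h\|v\|.$$
Hence $\|P_iy\|\le\eta_j\|y\|$, which proves (a$_i$).

The kernel of $Q_2$ is the component of degree $m$ of $VI$. So (b$_1$), for all $m$, gives $RA\cap VI=0$ with $A=I^\perp$.
\end{proof}

\section{Iterating an operation}\label{mainsection}

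\begin{thm}\label{main}
For every $k\ge2$ there is an integer $n\ge 2$ with the following property. For every nonzero $t\in Dend(k)$, the suboperad generated by $t$ contains an irreducible magmatic module $W$ of arity $n$. The same holds in $preLie$ and in $As$. In $As$ the module $W$ can be chosen strongly free.
\end{thm}

\begin{proof}
{\bf Plan of the proof.} The coefficients of $t$ generate a field which embeds in $\CC$, so we may assume that $\KK\subset\CC$. The module generated by $t$ contains a copy of some $S_\rho$, $\rho\vdash k$, which we fix. We shall find $W$ as the image, under operadic composition, of a subfunctor of $S_\rho\circ\dots\circ S_\rho$ defined over $\QQ$. Its properties can therefore be checked over $\CC$.

-- step 1. We bound the overlaps of a subfunctor of rectangular type in terms of a single tensor.

-- step 2. We construct a suitable tensor in an iterate of $S_\rho$. This settles the associative case.

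-- step 3. We reduce the dendriform case to step 2 by an expansion at a root of unity.

\medskip
{\bf Step 1.} Let $n=ar$, and let $f\in(\CC^r)^{\ot n}$ be a unit vector invariant under $SL_r$. There is a unique subfunctor $W\subset T^n$ of type $\lambda=(a^r)$ with $W(\CC^r)=\CC f$. For $0<j<n$ let $s_j$ be the maximum of $|\langle f,\xi\ot\eta\rangle|$ over the unit vectors $\xi\in(\CC^r)^{\ot j}$ and $\eta\in(\CC^r)^{\ot(n-j)}$. Put $\sigma_j=\max(s_j,s_{n-j})\le1$.

\medskip
{\bf Claim 1.} For all $V$ and $j$ we have $\eps_j(W(V))\le(a+1)^{r^2}\sigma_j$. If moreover $\min(j,n-j)\le a/(2r^2)$, then $\eps_j(W(V))\le2\sigma_j$.

\medskip
{\it Proof of claim 1.} By Schur--Weyl duality the projector $P$ onto $W(V)$ is given by a primitive idempotent of $\CC[\Sy_n]$, which does not depend on $V$. Write $V^{n+j}=X\ot Y\ot Z$, where the factors have $j$, $n-j$ and $j$ letters. Put $P'=P\ot1_Z$ and $P''=1_X\ot P$.

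Let $c$ be the projector of $X$ onto its isotypic components with at most $r$ rows. Then $P'P''=P'(c\ot P)$. By the Littlewood--Richardson rule $c\ot P$ kills all the representations of $\Sy_{n+j}$ with more than $2r$ rows. So it is enough to treat $V=\CC^{2r}$.

For a partition $\tau$ with at most $2r$ rows put
$$\pi(\tau)=\prod_{p,q=1}^r\frac{\tau_p-\tau_{r+q}+r+q-p}{r+q-p}\ \ge1.$$
By Weyl's formula $\dim S_\tau(\CC^{2r})\ge\pi(\tau)$, and $\dim S_\tau(\CC^{2r})=\pi(\tau)\dim S_\tau(\CC^r)$ when $\tau$ has at most $r$ rows. In particular
$$D:=\dim W(\CC^{2r})=\pi(\lambda)\le(a+1)^{r^2}.$$
If $\tau$ is obtained from $\lambda$ by adding, or by removing, $i\le a/(2r^2)$ boxes, then $\tau_p-\tau_{r+q}\ge a-i$, so that
\begin{equation}\label{weyl}
\pi(\tau)\ge(1-i/a)^{r^2}D\ge D/2.
\end{equation}

Let $\Theta$ be the partial trace of $P$ over the first $i$ letters, or over the last $i$ letters. On $V^{n-i}=\bigoplus_\nu S_\nu(V)\ot M_\nu$ it has the form $\bigoplus1\ot\Theta_\nu$, where $\Theta_\nu=0$ unless $\nu\subset\lambda$. For $g\in\CC[\Sy_{n-i}]$ we have $PgP=\chi(g)P$ with $\chi(g)$ independent of $V$, hence $\tr(\Theta g)=\chi(g)\dim W(V)$. Therefore the operator
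$$\Theta_\nu\,\dim S_\nu(V)/\dim W(V)$$
is the same for $V=\CC^r$ and for $V=\CC^{2r}$. For $\CC^r$ the operator $P$ is the projector onto $\CC f$, and $\|\Theta_\nu\|\le\sigma_i^2$. So for $\CC^{2r}$ we get $\|\Theta_\nu\|\le\sigma_i^2D/\pi(\nu)$. By (\ref{weyl}),
\begin{equation}\label{ptrace}
\|\Theta\|\le D\sigma_i^2\ \text{ always},\qquad \|\Theta\|\le2\sigma_i^2\ \text{ if } i\le a/(2r^2).
\end{equation}

Let $(w_\alpha)$ be an orthonormal basis of $W(V)$. Take $u=\sum w_\alpha\ot z_\alpha$ in $\im P'$ and $v=\sum x_\beta\ot w_\beta$ in $\im P''$. Let $y_{\alpha\beta}\in Y$ be the Hermitian contraction of $w_\alpha\in X\ot Y$ with $x_\beta$, and let $y'_{\alpha\beta}\in Y$ be that of $w_\beta\in Y\ot Z$ with $z_\alpha$. Then $\langle u,v\rangle=\sum\langle y_{\alpha\beta},y'_{\alpha\beta}\rangle$. Moreover
$$\sum_{\alpha,\beta}\|y_{\alpha\beta}\|^2=\sum_\beta\langle\Theta x_\beta,x_\beta\rangle\le\|\Theta\|\,\|v\|^2,$$
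where $\Theta$ is the partial trace over the $n-j$ letters of $Y$. The same holds for $y'$ and $u$. By (\ref{ptrace}) and the Cauchy--Schwarz inequality, $\eps_j\le D\sigma_j^2$ for all $j$, and $\eps_j\le2\sigma_j^2$ if $n-j\le a/(2r^2)$.

Finally let $j\le a/(2r^2)$. The largest eigenvalue of $P'P''P'$ on $W(V)\ot Z$ is $\eps_j^2$. The corresponding eigenspace is a $GL(V)$-submodule, so its dimension is at least $D/2$ by (\ref{weyl}). Let $\Theta_X$ and $\Theta_Z$ be the partial traces of $P$ over $X$ and over $Z$. They are positive operators on $Y$ of trace $D$. Then
$$\eps_j^2\,D/2\le\tr(P'P'')=\tr(\Theta_X\Theta_Z)\le2\sigma_j^2D.$$
This proves claim 1.

\medskip
{\bf Step 2.} Put $G_0(V)=V$ and $G_{\ell+1}(V)=S_\rho(G_\ell(V))$. Any sequence of nonzero natural maps $t_\ell:S_\rho\to T^k$ defines embeddings
$$\iota_\ell:G_\ell\to T^{k^\ell},\qquad \iota_0=\mathrm{id},\qquad\iota_{\ell+1}=\iota_\ell^{\ot k}\circ t_\ell.$$

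{\bf Claim 2.} There are an integer $L\ge2$, depending only on $k$, and an irreducible subfunctor $W\subset G_L$ defined over $\QQ$, such that $\sum_j\eps_j(\iota_LW(V))\le1/8$ for all $V$ and for all choices of $t_0,\dots,t_{L-1}$.

\medskip
{\it Proof of claim 2.} We give the spaces $G_\ell(V)$ the metrics induced by one fixed rational embedding $S_\rho\to T^k$. By Schur's lemma each $t_\ell$ is a scalar multiple of an isometry. So we may assume that the maps $\iota_\ell$ are isometries.

For $m=k^\ell$, the $\Sy_m$-module $G_\ell$ has dimension at least
$$m!\,(k!)^{-(m-1)/(k-1)}\ge m!\,k^{-m}.$$
The dimensions of the irreducible $\Sy_m$-modules add up to at most $(2^mm!)^{1/2}$. So one of them occurs in $G_\ell$ at least $(m!)^{1/2}(2k)^{-m}$ times. Put $N_\ell=2^{\ell^2}$. We can thus choose $\ell_0\ge9$, depending only on $k$, such that some $S_\mu$ occurs at least $N_{\ell_0}^4$ times in $G_{\ell_0}$, and such that
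$$N_{\ell_0}\ge k^2,\qquad \sum_{\ell\ge\ell_0}k^{\ell+1}N_\ell^{-1/2}\le\frac1{200}.$$
Next we choose $r=k^b$ with $k^{\ell_0}r^{-1/2}\le1/200$. Let $L\ge\ell_0+3b+1$, and put $n=k^L=ar$.

Let $H_\ell=S_\mu(\RR^r)^{\ot k^{\ell-\ell_0}}$. For $\ell_0\le\ell\le L$ we construct a family $\YY_\ell$ of pairwise orthogonal $GL_r$-submodules of $G_\ell(\RR^r)$, each isomorphic to a sum of $N_\ell^3$ copies of $H_\ell$. By the choice of $\ell_0$ there is such a family $\YY_{\ell_0}$ with $N_{\ell_0}$ members. For $Y\in\YY_\ell$, the module $S_\rho(Y)$ contains a direct sum of
$$\binom{N_\ell^3}{k}\ge(N_\ell^3/k)^2\ge N_\ell^5\ge N_{\ell+1}^4$$
copies of $H_{\ell+1}=H_\ell^{\ot k}$. So we can choose in each $S_\rho(Y)$ exactly $N_{\ell+1}$ pairwise orthogonal submodules of the required kind. Together they form $\YY_{\ell+1}$.

The module $S_\mu(\RR^r)^{\ot r}$ contains a nonzero $SL_r$-invariant. If $\mu$ is a column of length $p\le r$, this follows from Pieri's rule, since $(r^p)$ dominates $(p^r)$. In general, multiply the invariants attached to the columns of $\mu$. The product is nonzero, because the $r$-th tensor power of the algebra $\bigoplus_\nu S_\nu(\RR^r)$, equipped with the Cartan product, is an integral domain. As $r$ divides $k^{L-\ell_0}$, each $Y\in\YY_L$ contains an invariant unit vector $f_Y$. Put
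$$f=|\YY_L|^{-1/2}\sum_{Y\in\YY_L}f_Y.$$
We estimate the numbers $\sigma_j$ of the tensor $\iota_Lf$. Let $i=\min(j,n-j)$.

Suppose that $i<r$. The partial trace, over $n-i$ letters, of the projector onto $\iota_Lf$ is a positive equivariant operator of trace $1$ on $(\CC^r)^{\ot i}$. Every irreducible constituent of this space has dimension at least $r$. Hence
\begin{equation}\label{short}
\sigma_j\le r^{-1/2}.
\end{equation}

Suppose that $i\ge k^\ell$ with $\ell\ge\ell_0$. Grouping the terms of $f$ we get
$$\iota_Lf=\sum_{Y\in\YY_\ell}g_Y,\qquad g_Y\in(\iota_\ell Y_\CC)^{\ot k^{L-\ell}},\qquad\|g_Y\|=|\YY_\ell|^{-1/2}\le N_\ell^{-1/2}.$$
Let $\xi,\eta$ be unit tensors with $j$ and $n-j$ letters. Let $\xi_Y$ be obtained by projecting the first $k^\ell$ letters of $\xi$ onto $\iota_\ell Y_\CC$, and $\eta_Y$ by projecting the last $k^\ell$ letters of $\eta$. Then $\langle g_Y,\xi\ot\eta\rangle=\langle g_Y,\xi_Y\ot\eta_Y\rangle$. By orthogonality $\sum\|\xi_Y\|^2\le1$ and $\sum\|\eta_Y\|^2\le1$. Hence
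\begin{equation}\label{long}
\sigma_j\le N_\ell^{-1/2}.
\end{equation}

We now add up the bounds of claim 1. By (\ref{short}) and (\ref{long}), the indices with $i\le a/(2r^2)$ contribute at most
$$4\Big(k^{\ell_0}r^{-1/2}+\sum_{\ell\ge\ell_0}k^{\ell+1}N_\ell^{-1/2}\Big)\le\frac1{25}.$$
The other indices satisfy $i\ge k^{L-3b-1}$, so they contribute at most
$$k^L(k^L+1)^{r^2}\,2^{-(L-3b-1)^2/2}.$$
We fix $L$ so large that this is at most $1/25$. The total is less than $1/8$.

Replacing $f$ by another invariant unit vector $f'$ changes each $\sigma_j$ by at most $\|f-f'\|$, whatever the maps $t_\ell$ are. So we may replace $f$ by a nearby multiple of a rational invariant. The subfunctor $W$ generated by this invariant satisfies claim 2.

\medskip
If $t\in As(k)$, we take for every $t_\ell$ the given embedding of $S_\rho$. Then $\iota_LW$ lies in the suboperad generated by $t$. It is strongly free by Lemma \ref{angle}, hence magmatic by Corollary \ref{split}.

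\medskip
{\bf Step 3.} We use a multiplicative version of Chapoton's realization of $Dend$ by moulds \cite{ChMould}. The fields $\CC(z_1,\dots,z_m)$ form a nonsymmetric operad for
$$f\circ_ig=f(z_1,\dots,z_{i-1},\,z_i\cdots z_{i+p-1},\,z_{i+p},\dots)\,g(z_i,\dots,z_{i+p-1}).$$
Let $\MM$ be the associated symmetric operad. Thus $\MM(m)=\CC(z_1,\dots,z_m)\ot T^m$, where $z_i$ is attached to the $i$-th position in the word. Define $\DD$ and $\widehat\DD$ in the same way from $\CC[u_1,\dots,u_m]$ and $\CC[[u_1,\dots,u_m]]$, substituting sums of variables instead of products. Every associative algebra with a derivation $\partial$ is a $\DD$-algebra, the monomial $u_1^{e_1}\cdots u_m^{e_m}$ acting as $(\partial^{e_1}x_1)\cdots(\partial^{e_m}x_m)$.

The identity $\frac z{1-z}+\frac1{1-z'}=\frac{1-zz'}{(1-z)(1-z')}$ shows that
$$\prec\ \mapsto\ \frac1{1-z_2},\qquad\succ\ \mapsto\ \frac{z_1}{1-z_1}$$
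defines a morphism $Dend\to\MM$. Let $z_F$ be the product of the variables in a set $F$ of positions. If the subtrees $\theta',\theta''$ of a tree $\theta$ occupy the positions $F',F''$, then the image of $\theta$ is
$$f_\theta=\frac{z_{F'}f_{\theta'}}{1-z_{F'}}\cdot\frac{f_{\theta''}}{1-z_{F''}},$$
the factor of an empty subtree being omitted. The expansion of $f_\theta$ at the origin is the sum of the monomials $z^h$ such that $\min h=0$ and such that, in each subtree of $\theta$, the leftmost minimum of $h$ is at the root. Distinct trees give disjoint sets of monomials. So $Dend\to\MM$ is injective. In arity $k$ the denominators are products of factors $1-z_F$ with $0<|F|<k$.

Take $L$ and $W$ from claim 2, and put $n=k^L$. Operadic composition maps $W\subset G_L$ to the suboperad generated by $t$. We have to show that $Mag(W)\to\MM$ is injective.

Let $\zeta$ be a primitive root of unity of order $n-1$. As $k$ is prime to $n-1$, each $\zeta^{k^\ell}$ also has order $n-1\ge k$. So we can substitute $z_i=\zeta^{k^\ell}\exp(u_i)$ in the map $S_\rho\to\MM(k)$, and we get a nonzero map $\hat t_\ell:S_\rho\to\widehat\DD(k)$. The substitution $z_i=\zeta\exp(u_i)$ turns $G_L\to\MM(n)$ into the composite of $\hat t_0,\dots,\hat t_{L-1}$ in $\widehat\DD$, because an input at level $\ell$ covers $k^\ell$ letters. Every tree in $Mag(W)$ has an arity $m\equiv1\bmod(n-1)$, so that $\zeta^m=\zeta$. Hence the same substitution turns $Mag(W)\to\MM$ into a morphism of operads $Mag(W)\to\widehat\DD$.

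Let $w:W\to\DD(n)$ be the component of lowest degree in the variables $u_i$ of the map $W\to\widehat\DD(n)$. All the trees of a given arity in $Mag(W)$ have the same number of vertices. So it suffices to show that the morphism $Mag(W)\to\DD$ defined by $w$ is injective.

Call \emph{initial} the lexicographically largest monomial among those of lowest degree in a series. Let $t_\ell:S_\rho\to T^k$ be the coefficient of the initial monomial of $\hat t_\ell$. The underlying order on monomials is compatible with products. When each variable is replaced by the sum of a block of consecutive variables, the initial monomial is obtained by keeping the first variable of each block, and its coefficient does not change. By induction on the level, the coefficient of the initial monomial of the composite of $\hat t_0,\dots,\hat t_{L-1}$ is the injective map $\iota_L$ built from $t_0,\dots,t_{L-1}$. Therefore
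$$w=u_1^{e_1}\cdots u_n^{e_n}\ot\iota_L+\text{lexicographically smaller terms}$$
for some exponents $e_1,\dots,e_n$.

Let $B$ be a finite dimensional $W$-algebra. Put $V=\CC[\partial]\ot B$ and $V_e=\partial^eB$, and extend $\partial$ to a derivation of $T(V)$. Let $J$ be the ideal generated by the elements
$$\partial^j\big(w(x)-\omega(x)\big),\qquad x\in W(B),\ j\ge0.$$
For $x\neq0$ the highest component of such an element is a copy of $\iota_L(x)$ in multidegree $(e_1+j,e_2,\dots,e_n)$. These components span a space $R\cong\bigoplus_jW(B)$ contained in $\CC[\partial]^{\ot n}\ot\iota_LW(B)$.

The strong freeness of $R$ can be checked one multidegree at a time. So we may truncate $\CC[\partial]$ to a finite dimensional space, and then $\eps_j(R)\le\eps_j(\iota_LW(B))$. By claim 2 and Lemma \ref{angle}, $R$ is strongly free. By Lemma \ref{pbw}, $B$ embeds in $T(V)/J$. This is an associative algebra with a derivation, in which $w$ restricts to $\omega$ on $B$. So $Mag(W)\to\DD$ is injective, and the theorem is proved.
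\end{proof}

\section{Comparison with Lie and Jordan algebras}

\begin{cor}
Let $\PP$ be an operad with a morphism to $As$, $preLie$ or $Dend$ which is nonzero in some arity $k\ge2$. Then $\PP$ contains a magmatic operation.
\end{cor}

\begin{proof}
The image of $\PP$ contains a magmatic module by Theorem \ref{main}. Any $\Sy_n$-equivariant lifting of this module to $\PP$ is magmatic.
\end{proof}

This applies to the operads of Lie, Jordan, Malcev, alternative and Leibniz algebras, and to those of Lie and Jordan triple systems. Some hypothesis is needed, as $Com$ shows. Taking for $t$ the Lie bracket or the Jordan product in $As$, and using Corollary \ref{split}, we also get the following.

\begin{cor}
There is a nonzero module $W$ of multilinear Lie polynomials of some arity $n\ge2$ such that every $W$-algebra embeds in a Lie algebra, compatibly with these polynomials. The same holds for Jordan polynomials and special Jordan algebras.
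\end{cor}

\section{Magmatic operations in a free associative algebra}

The arity given by Theorem \ref{main} is very large. When the operation is allowed to range over all of $As$, a purely algebraic argument gives more precise results. We call an embedding $S_\lambda\to As(n)$ \emph{generic} if its coordinates in a rational basis of $\mathrm{Hom}(S_\lambda,T^n)$ are algebraically independent over $\QQ$.

\begin{thm}\label{types}
Let $\lambda$ be a partition of $n\ge2$.

{\rm(a)} If $\lambda$ is $(n)$, $(n-1,1)$, $(2,1^{n-2})$ or $(1^n)$, then no operation of type $\lambda$ in $As$ is magmatic.

{\rm(b)} Let $\lambda$ be any other partition having a row or a column of length at least $27$. Then every generic embedding $S_\lambda\to As(n)$ is strongly free, hence magmatic, and so is some embedding defined over $\QQ$.

In particular these two cases cover all the partitions of $n$ when $n>26^2$.
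\end{thm}

\begin{thm}\label{size}
Let $d_n$ be the largest dimension of a magmatic submodule of $As(n)$. There is a constant $\gamma>0$ such that for all large $n$
$$\gamma\,(n-1)!\le d_n\le(1-1/n)^{n-1}(n-1)!.$$
The upper bound holds for every magmatic submodule in every arity.
\end{thm}

We need two lemmas. Let $U_m\subset\Lambda^2\ot S^m$ be spanned by the products $[x,y]x^m$ with $x,y\in V$. It is irreducible of type $(m+1,1)$.

\begin{lemma}\label{margin}
If $z\ge0$ and $m\ge3z+8$, then $R=\Lambda^2\ot T^z\ot U_m$ is strongly free.
\end{lemma}

\begin{proof}
Put $n=z+m+4$, $\ell=2z+5$ and $q=m-z-2$, so that $q>\ell$. Let $R^\flat=V^{z+1}U_m$. Then $R\subset VR^\flat$ and $R^\flat\subset V^\ell S^q$. Let $\varphi$ be the averaging over the permutations of the letters $z+3,\dots,\ell$, minus the averaging over those of the letters $z+2,\dots,\ell$. It has three properties.

First, $\varphi$ kills $S^\ell T$. Second, $\varphi$ is injective on $R^\flat$, since it acts on the irreducible factor $U_m$ and does not kill $[x,y]x^m$. Third, $\varphi$ kills $V^{j-1}RT$ for $1\le j<\ell$. Indeed these tensors are antisymmetric in the letters $j,j+1$ and in the letters $j+z+2,j+z+3$, and one of these two pairs lies in $\{z+3,\dots,\ell\}$.

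We prove by simultaneous induction on the degree that
$$\text{(i)}\quad R^\flat T\cap(S^\ell T+I)=R^\flat I,\qquad\qquad\text{(ii)}\quad S^qT\cap I=S^qI.$$
In each case only the inclusion from left to right needs a proof. In any given degree, (i) and (ii) together imply that $S^qT\cap(R^\flat T+I)=S^qI$.

Let $y$ be in the left-hand side of (i). We have $I=\sum_{j\le\ell}V^{j-1}RT+V^\ell I$. By the first and third properties, $\varphi y\in V^\ell(R^\flat T+I)$. Also $\varphi y\in V^\ell S^qT$. So $\varphi y\in V^{\ell+q}I$ by induction. By the second property, $y\in R^\flat I$.

Let $x\in S^qT\cap I$. We show that $x\in V^jI$ for $j=1,\dots,q$, which gives (ii). Assuming that $x\in V^{j-1}I$, write $x=y+y'$ with $y\in V^{j-1}RT$ and $y'\in V^jI$.

If $j=1$, then $y\in VR^\flat T$ and $x\in VS^\ell T$. So $y\in VI$ by (i) in lower degree.

If $j\ge2$, let $\psi$ be the antisymmetrization of the letters $j-1,j$. It kills $x$, so
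$$\psi y\in V^jR^\flat T\cap V^jI=V^jR^\flat I\subset V^{j-1+n}I$$
by (i) in lower degree. A tensor which is symmetric in the letters $j-1,j$ and antisymmetric in the letters $j,j+1$ is zero. Hence $\psi$ is injective on $V^{j-1}R$, and $y\in V^{j-1}RI\subset V^jI$. This ends the induction.

Finally $RT\cap VI\subset V(R^\flat T\cap I)\subset V^nI$ by (i), so $RT\cap VI=RI$.
\end{proof}

The second lemma is a variant of Anick's criterion of combinatorial freeness \cite{Anick}. Let $R=R_a\oplus R_b$ be a strongly free functor, and let $A$ be a functorial complement of its ideal $I$. Choose homogeneous bases of $R_a(V)$, of $R_b(V)$ and of the positive degree part of $A(V)$. We call their elements letters of kind $a$, $b$ and $u$ respectively. A \emph{word} is a sequence of letters with no two consecutive letters of kind $u$.

\begin{lemma}\label{words}
The products of the words form a basis of $T(V)$. Let $\Omega$ be a set of words of the same degree, none of which begins or ends with a letter of kind $u$. Suppose that no nonempty proper suffix of a word of $\Omega$ is a prefix of a word of $\Omega$. Then the span $R'$ of $\Omega$ in $T(V)$ is strongly free.
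\end{lemma}

\begin{proof}
We may assume that $V$ is finite dimensional. The words form a basis of the free product $C$ of the algebras $T/I$ and $T(R)$. There is a surjection from $C$ onto $\bigoplus I^p/I^{p+1}$. By the equality in (\ref{hilb}) we have $h_C=h_A/(1-h_Rh_A)=h_T$. So this surjection is an isomorphism, which proves the first assertion.

The quotient $\bar C=C/(\Omega)$ has as a basis the words with no factor in $\Omega$. Every other word is uniquely of the form $vrv'$, where $r\in\Omega$ and $v'$ has no factor in $\Omega$. Hence $h_T=h_{\bar C}(1+h_Th_{R'})$. The graded ideal associated with $(R')$ contains $(\Omega)$, so $h_{T/(R')}\le h_{\bar C}$. Thus (\ref{hilb}) is an equality for $R'$.
\end{proof}

Taking for $\Omega$ the letters of kind $a$, we see that a subfunctor of a strongly free functor is strongly free. With $z=0$ and $m=8$ in Lemma \ref{margin}, this shows that the linearization of $[x,y]^2x^8$ is a magmatic operation of arity $12$.

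From now on we fix the following choice. By Pieri's rule the functor $\Lambda^2\ot T^1\ot U_{11}$ contains subfunctors
$$R_a\cong S_{(14,2)}\oplus S_{(14,1,1)},\qquad R_b\cong S_{(13,3)}\oplus S_{(13,2,1)}\oplus S_{(13,1,1,1)},$$
defined over $\QQ$. Their sum is strongly free by Lemma \ref{margin}.

\subsection{Proof of Theorem \ref{types}}
(a) An injective morphism of operads remains injective on free superalgebras. Take even generators $y_1,y_2,y_3$ and a generator $x$, which is even in the first two cases and odd in the last two. In each case a module $W$ of type $\lambda$ provides a nonzero operation $\tau(y)$ of degree $n-1$ in $x$, and a nonzero operation $\beta(y,y')$ of degree $n-2$ in $x$. In the free $W$-superalgebra the elements
$$\tau^{e_1}\beta\big(\tau^{e_2}\beta(\tau^{e_3}y_1,\tau^{e_4}y_2),\tau^{e_5}y_3\big),\qquad e_1+\dots+e_5=N,$$
are nonzero and are carried by distinct trees. So these $\binom{N+4}4$ elements are linearly independent. They are multilinear in the $y_i$ and have the same degree $O(N)$ in $x$. The corresponding component of the free associative superalgebra has dimension $O(N^3)$. Hence $W$ is not magmatic.

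(b) It is enough to find one strongly free embedding over $\QQ$. Indeed, by semicontinuity a generic embedding gives a quotient $T/I$ which is no larger in any degree, so that (\ref{hilb}) is again an equality. Strong freeness of a functor is a condition on ideals of the group algebras $\KK[\Sy_m]$. It is preserved by the automorphisms $g\mapsto\mathrm{sgn}(g)g$, which conjugate $\lambda$. So we may assume that $\lambda_1\ge27$. By hypothesis $n-\lambda_1\ge2$.

If $n-\lambda_1\le4$, then $\lambda$ contains $(n-4,2)$ or $(n-4,1,1)$. So $S_\lambda$ occurs in $\Lambda^2\ot T^2\ot U_{n-6}$, which is strongly free by Lemma \ref{margin}.

If $n-\lambda_1\ge5$, then $\lambda$ contains a partition $(27,\kappa)$ with $|\kappa|=5$. When the first rows add up, the Littlewood--Richardson rule gives
$$c^{(27,\kappa)}_{(14,\kappa'),(13,\kappa'')}=c^\kappa_{\kappa',\kappa''}.$$
Hence $S_{(27,\kappa)}$ occurs in $R_a\ot R_b$, and $S_\lambda$ occurs in $R_a\ot S_\nu\ot R_b$ for some $\nu\vdash n-32$. The functor $R_a\ot A_{n-32}\ot R_b$ is strongly free by Lemma \ref{words}. So it remains to show that every $S_\nu$ occurs in $A$.

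Let $\nu$ have $p$ columns of length one, and let $p_1,\dots,p_s\ge2$ be the lengths of the others. The functor $S^p\ot\Lambda^{p_1}\ot\dots\ot\Lambda^{p_s}$ contains $S_\nu$. We check that, over $\QQ$, it is orthogonal to $V^i(\Lambda^2\ot T^1\ot U_{11})V^j$. If the last three letters of the middle factor come after position $p$, two of them lie in the same $\Lambda^{p_h}$, whereas $U_{11}$ is symmetric in these letters. Otherwise the two letters of the initial $\Lambda^2$ lie in $S^p$. So this functor meets $I$ trivially, and $S_\nu$ occurs in $A$. \hfill$\square$

\subsection{Proof of Theorem \ref{size}}
Let $W\subset As(n)$ be magmatic of dimension $d$. The exponential generating series $y(x)$ of $Mag(W)$ satisfies $x=y-dy^n/n!$. Its radius of convergence is
$$(1-1/n)\big((n-1)!/d\big)^{1/(n-1)}.$$
Since $\dim As(m)=m!$, this radius is at least $1$, which is the upper bound.

For the lower bound we use Levenshtein's construction of non-overlapping codes (cf.\ \cite{Blackburn}). Call \emph{density} of an $\Sy_m$-module its dimension divided by $m!$. The density is multiplicative for the tensor product of functors. Let $\alpha$ and $\beta$ be the densities of $R_a$ and $R_b$. Let $p$ be the least integer such that $n\alpha^p\le1/2$. Then $\alpha^p>\alpha/(2n)$, and $16(p+2)\le n$ for large $n$.

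Let $\Omega$ be the set of words of degree $n$ of the form $a^p\,b\,v\,b$, where $a$ and $b$ stand for arbitrary letters of these kinds, and where $v$ does not contain $p$ consecutive letters of kind $a$. A suffix of such a word ends with $b$. If it is also a prefix, it therefore begins with $a^p$, so it is not proper. By Lemma \ref{words}, $\Omega$ spans a strongly free functor.

The excluded words $v$ have density at most $n\alpha^p\le1/2$. So this functor has density at least $\alpha^p\beta^2/2$, and we can take $\gamma=\alpha\beta^2/4$. \hfill$\square$

\section{Conjecture on the size of magmatic modules}

\subsection{Conjecture: the counting bound is sharp}
We expect that $d_n\sim(n-1)!/e$. The constant $1/e$ is the known one for long non-overlapping codes over large alphabets \cite{Blackburn}. Our construction loses a constant factor, because its words have to end with a letter of kind $b$.

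\subsection{Small arities}
Theorem \ref{types} leaves finitely many partitions undecided. By Theorem \ref{size} there is no magmatic operation in $As(2)$ or $As(3)$. Together with Theorem \ref{types}(a), it shows that the only possible type in $As(4)$ is $(2,2)$. So the least arity of a magmatic associative operation lies between $4$ and $12$. We do not know its value.

\end{document}
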